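# Recognizing Intersection Graphs of Translates: A Dichotomy for Convex Bodies in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a convex body $A\subset\mathbb R^d$, $d\ge2$, and let $I(A)$ be the class of intersection graphs of finite families of translates of $A$. We determine the complexity of recognizing $I(A)$ for every semialgebraic $A$. The problem is NP-complete if $A$ is a polytope and $\exists\mathbb R$-complete otherwise. The same condition governs the precision needed to draw an $N$-vertex graph: $O(N)$ bits of precision suffice for polytopes, and all other bodies need $2^{\Theta(N)}$ bits in the worst case. The lower bounds use no algebraic assumption and hold, in particular, for every smooth convex body. The main tool is a rigidity theorem for arbitrary norms, by which a fixed finite graph confines other vertices to prescribed places.

## 1 Introduction

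Let $A\subset\mathbb R^d$ be a convex body, that is, a compact convex set with interior points. A finite family of translates of $A$ defines a graph with one vertex per translate, in which two vertices are adjacent when the translates meet. We write $I(A)$ for the class of these graphs. Disks give the unit disk graphs, balls give the unit ball graphs, and $d$-cubes give the graphs of cubicity at most $d$.

Aamand, Abrahamsen, Knudsen and Rasmussen [1] proved that, for a large class of planar bodies, $I(A)$ determines $A-A$ up to a linear map. Each shape therefore has its own *recognition problem*: given a graph, decide whether it belongs to $I(A)$. As recalled in [1], two very different behaviours are known. For a polygon with rational corners the problem is in NP [10, 14]. For the disk it is complete for $\exists\mathbb R$, the existential theory of the reals, and some graphs can only be drawn with exponentially many bits [9, 12].

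We show that, among semialgebraic bodies, these are the only two behaviours in any dimension, and we identify which body has which. Here *semialgebraic* means definable by polynomial inequalities with integer coefficients. The quantity $\gamma_A(N)$, defined in Section 1.2, is the margin with which all $N$-vertex graphs of $I(A)$ can be drawn.

**Theorem 1.** *Let $d\ge2$ and let $A\subset\mathbb R^d$ be a semialgebraic convex body.*

1. *If $A$ is a polytope, then recognizing $I(A)$ is NP-complete, and $\gamma_A(N)\ge2^{-O(N)}$.*
2. *If $A$ is not a polytope, then recognizing $I(A)$ is $\exists\mathbb R$-complete, and $\gamma_A(N)=2^{-2^{\Theta(N)}}$.*

Thus cones, cylinders and Reuleaux triangles are exactly as hard as the disk. The lower bounds in part 2 also hold for every smooth convex body, semialgebraic or not. This covers the unit ball of $\ell_p^d$ for every $1<p<\infty$.

### 1.1 Other Related Work

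Breu and Kirkpatrick [8] proved that recognizing unit disk graphs is NP-hard. Completeness for $\exists\mathbb R$ and the doubly exponential precision bound are due to McDiarmid and Müller [12] for disks and to Kang and Müller [9] for balls. Bieker et al. [6] carried the hardness over to the hyperbolic plane by working at a very small scale. See [16] for a survey. For $d\ge3$ we know of no earlier $\exists\mathbb R$-hardness result for $I(A)$ other than for ellipsoids.

From [9, 12] we take the idea of representing a line by two opposite balls. Those proofs recover the line as the bisector of the two centres, which is flat only because the norm is Euclidean. Bertschinger et al. [5] studied the related problem of representing hypergraphs by points and translates. They replace bisectors by *difference-separability*: the two set differences of any two translates should be separated by a hyperplane. They show that planar convex bodies have this property, but that convexity does not imply it in higher dimensions. Section 4 overcomes this obstacle by making the graph itself certify that a separating hyperplane exists.

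Rational polygons were treated by van Leeuwen and van Leeuwen [10] and by Müller, van Leeuwen and van Leeuwen [14], whose linear programming argument we follow in Section 2. NP-hardness for squares is due to Breu [7], and for cubes to Yannakakis [18].

The authors of [1], and later Abrahamsen and Walczak [2], use large graphs to control the geometry of a drawing, by planar methods. Our method is different, and is closer to the study of step-isometries by Balister et al. [3]. The exceptional role of $\ell_\infty$-summands already appears there. The maps in [3] are bijections, whereas ours need be neither injective nor surjective.

### 1.2 Preliminaries

#### Drawings

Put $K=A-A$, and let $X$ be $\mathbb R^d$ with the norm $\|\cdot\|$ whose unit ball is $K$. Then $A+x$ meets $A+y$ exactly when $\|x-y\|\le1$. A *drawing* of a graph $G$ in a normed space is a family of points $(x_v)_{v\in V(G)}$ such that distinct vertices $u,v$ are adjacent if and only if $\|x_u-x_v\|\le1$. So $I(A)$ consists of the graphs with a drawing in $X$. For a finite set $H\subset X$, let $I(H)$ be the graph drawn by $H$.

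The *clearance* of a drawing is $\min_{u\ne v}\bigl|\|x_u-x_v\|-1\bigr|$. Shrinking a drawing slightly makes its clearance positive, after which its points can be made distinct. We let $\gamma_A(N)$ be the supremum of all $\gamma$ such that every $N$-vertex graph in $I(A)$ has a drawing with clearance at least $\gamma$. It is non-increasing in $N$.

#### Curved Bodies

A point $u\in\partial K$ is *smooth* if $K$ has only one supporting hyperplane there. The outer Euclidean unit normal $\nu(u)$ is continuous on the set of smooth points. A *curved patch* is a connected, relatively open subset of $\partial K$ that consists of smooth points and on which $\nu$ is not constant. We call $A$ *curved* if $\partial K$ contains a curved patch.

If $A$ is smooth, then so is $K$, and hence $A$ is curved. A semialgebraic body $A$ that is not a polytope is also curved. Indeed, $\partial K$ has a dense subset that is a finite union of connected, relatively open $C^1$ pieces. If all of them were flat, then $K$ would be a polytope, and so would its Minkowski summand $A$.

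#### Prisms

A symmetric convex body is a *prism* if it is a segment or is linearly equivalent to a product $K'\times[-1,1]$. Splitting off segments for as long as possible, we write
$$X=X_0\times\mathbb R^m,\qquad K=K_0\times[-1,1]^m .$$
Either $X_0=\{0\}$ and $K$ is a parallelotope, or $\dim X_0\ge2$ and $K_0$ is not a prism. We denote the components of $x\in X$ by $x_0\in X_0$ and $x_1,\dots,x_m\in\mathbb R$. A curved patch of $K$ lies in $\partial K_0\times(-1,1)^m$ and projects to a curved patch of $K_0$.

#### Complexity

The class $\exists\mathbb R$ consists of the problems that reduce to deciding an existential sentence over the reals. All reductions are polynomial-time many-one reductions. The body $A$ is fixed throughout, and constants may depend on it.

### 1.3 Structure of the Paper

Section 2 proves the upper bounds in Theorem 1. The lower bounds follow from two more general statements, proved in Sections 4 and 5.

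**Theorem 2.** *If $d\ge 2$ and $A$ is a curved convex body, then recognizing $I(A)$ is $\exists\mathbb R$-hard, and $\gamma_A(N)\le2^{-2^{\Omega(N)}}$.*

**Theorem 3.** *If $d\ge2$ and $A$ is a polytope, then recognizing $I(A)$ is NP-hard.*

Both proofs study the boundary of $K_0$ near a few well-chosen points. The difficulty is that a drawing might use other parts of the boundary. Section 3 removes this difficulty.

Let $B\subset X_0$ be a finite set, whose elements we call *sites*. A *$B$-graph* is a graph in which each vertex $v$ is labelled with a site $b(v)$. A drawing of it in $X_0$ is *$\varepsilon$-anchored* if $\|x_v-b(v)\|<\varepsilon$ for all $v$.

**Theorem 4.** *Let $A$ be any convex body with $X_0\ne\{0\}$, and fix $B$ and $\varepsilon>0$. From a $B$-graph $G$ one can compute in polynomial time a graph $G^*$ with $O(|V(G)|)$ vertices such that:*

*(a) if $G$ has a $\delta$-anchored drawing for every $\delta>0$, then $G^*\in I(A)$;*

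*(b) if $G^*$ has a drawing in $X$ with clearance $\gamma$, then $G$ has an $\varepsilon$-anchored drawing with clearance at least $\gamma$.*

The reduction contains a fixed finite graph obtained by compactness. We prove that this graph exists for each $A$, but do not compute it from a description of $A$.

## 2 The Upper Bounds

**Proposition 5.** *Let $A$ be semialgebraic. Then recognizing $I(A)$ is in $\exists\mathbb R$, and $\gamma_A(N)\ge2^{-2^{O(N)}}$. If $A$ is a polytope, then the problem is in NP, and $\gamma_A(N)\ge2^{-O(N)}$.*

*Proof.* By quantifier elimination, the conditions $\|x\|\le t$ and $\|x\|\ge t$ are expressed by fixed quantifier-free formulas. This gives membership in $\exists\mathbb R$.

A non-empty subset of $\mathbb R^l$ defined by polynomials of bounded degree with bounded integer coefficients contains a point of norm at most $2^{2^{O(l)}}$ [4, Chapter 13]. Apply this to the set of triples $((x_v),\gamma,1/\gamma)$ in which $(x_v)$ is a drawing with clearance at least $\gamma>0$. This gives the first bound on $\gamma_A$.

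Now let $K=\{x:\varphi(x)\le1\text{ for all }\varphi\in\Phi\}$, where $\Phi$ is a finite set of functionals with algebraic coefficients. Take a drawing with positive clearance inside a box of side $O(N)$. For each non-edge $uv$, choose $\varphi_{uv}\in\Phi$ with $\varphi_{uv}(x_u-x_v)>1$. Maximize $\gamma\in[0,1]$ over all point families in the box that satisfy
$$\varphi(x_u-x_v)\le1-\gamma\quad(uv\text{ an edge},\ \varphi\in\Phi),\qquad \varphi_{uv}(x_u-x_v)\ge1+\gamma\quad(uv\text{ a non-edge}).$$

The optimum is positive and is attained at a vertex of this linear program. After multiplication by a fixed integer, each row has $O(1)$ non-zero coefficients, taken from a fixed finite set of algebraic integers. By Cramer's rule and Hadamard's inequality, the optimum is a quotient of two non-zero algebraic integers of bounded degree whose conjugates all have modulus $2^{O(N)}$. It is therefore at least $2^{-O(N)}$. Rounding gives a drawing with $O(N)$ bits per coordinate, which is a certificate. ∎

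## 3 Reducing to Anchored Drawings

In this section we prove Theorem 4. The plan is to draw a large, fine set $H\subset X$ and to show that every other drawing of $I(H)$ is close to an isometry somewhere. We cannot predict where, so we attach a copy of $G$ in many places.

### 3.1 Limits of Drawings

A *limit drawing* is a map $f\colon X\to X$ with $f(0)=0$ such that
$$\|x-y\|\le1\ \Rightarrow\ \|f(x)-f(y)\|\le1,\qquad \|x-y\|>1\ \Rightarrow\ \|f(x)-f(y)\|\ge1 .$$
Subdividing a segment shows that $\|f(x)-f(y)\|\le\|x-y\|+1$. Hence the limit drawings form a compact set under pointwise convergence. This set is closed under composition with linear isometries on the left, and under the *shifts* $f^z(x)=f(z+x)-f(z)$.

**Lemma 6.** *For every limit drawing $f$ there are a linear isometry $T$ of $X$, points $z_n$ and radii $r_n\to\infty$ such that $\sup_{\|x\|\le r_n}\|f^{z_n}(x)-Tx\|=o(r_n)$.*

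*Proof.* The maps $x\mapsto f(Rx)/R$ are $1$-Lipschitz up to an additive error $1/R$. Along some sequence $R\to\infty$ they therefore converge locally uniformly to a $1$-Lipschitz map $F$. By Rademacher's theorem, $F$ has a derivative $T$ at some point $z$, and $TK\subset K$. Choose $\rho_n\to0$. Then choose $R_n$ from the sequence so large that $\rho_nR_n\to\infty$ and the distance to $F$ near $z$ is $o(\rho_n)$. The estimate holds with $z_n=R_nz$ and $r_n=\rho_nR_n$.

It remains to show that $TK=K$. Let $P(E)$ be the largest number of points of $E$ with mutual distances at least $1$. By the existence of the translative packing density, there is $c>0$ such that $P(rE)=(c+o(1))r^d\operatorname{vol}E$ for every convex body $E$.

Fix $\eta>0$. The ball $r_nK$ contains $P(r_nK/(1+\eta))$ points with mutual distances greater than $1$. For large $n$, the map $f^{z_n}$ sends them to points of $r_n(TK+\eta K)$ with mutual distances at least $1$. Hence
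$$(1+\eta)^{-d}\operatorname{vol}K\le\operatorname{vol}(TK+\eta K).$$
Letting $\eta\to0$ gives $\operatorname{vol}TK\ge\operatorname{vol}K$, so $TK=K$. ∎

We next pass from large scales to the unit scale. A *supporting pair* of a symmetric convex body is a boundary point $v$ together with a linear functional $\varphi$ that is at most $1$ on the body and has $\varphi(v)=1$.

**Lemma 7.** *Let $a\in X_0\setminus\{0\}$. The points $v$ that occur in a supporting pair $(v,\varphi)$ of $K_0$ with $\varphi(a)\ne0$ generate $X_0$ as an additive group.*

*Proof.* Choose coordinates $(z,t)$ in which $a=(0,1)$. Let $D$ be the interior of the projection of $K_0$ along $a$. The upper boundary of $K_0$ over $D$ is the graph of a continuous concave function $\omega$, and every point of this graph is of the stated kind. If $\omega$ were affine, then by symmetry $K_0$ would be a prism. So $\omega$ is not affine.

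The group contains the vectors
$$\bigl(0,\ \omega(z)+\omega(z')-2\omega(\tfrac{z+z'}2)\bigr),\qquad z,z'\in D .$$
By continuity their last coordinates fill a non-trivial interval. Thus the group contains $\mathbb Ra$, hence the open set $D\times\mathbb R$, and hence all of $X_0$. ∎

**Lemma 8.** *Let $f$ and $T$ be as in Lemma 6. The closure of $\{T^{-1}f^z:z\in X\}$ contains a map*
$$h(x)=(x_0,h_1(x_1),\dots,h_m(x_m)),$$
*where each $h_i$ is non-decreasing and satisfies $h_i(t+1)=h_i(t)+1$.*

*Proof.* We may assume that $T$ is the identity. We first find $h$ in the closure such that
$$\varphi\bigl(h(y+v)-h(y)\bigr)=1\quad\text{for all }y\in X\text{ and all supporting pairs }(v,\varphi)\text{ of }K.\tag{1}$$

Consider finitely many triples $(y_i,v_i,\varphi_i)$, $i=1,\dots,l$. The defects
$$\delta_i(z)=1-\varphi_i\bigl(f^z(y_i+v_i)-f^z(y_i)\bigr)$$
are non-negative. Average them over the points $z=z_n+\sum_ij_iv_i$, where $0\le j_i<M=\lfloor r_n/2l\rfloor$. The sum of $\delta_i$ over $j_i$ telescopes, and Lemma 6 shows that the average is $o(r_n)/M=o(1)$. So there are shifts for which all $l$ defects are arbitrarily small. Compactness now gives $h$ satisfying (1).

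Put $g(x)=h(x)-x$. Let $v$ be an exposed point of $K$ and let $\varphi$ expose it. Since $h(y+v)-h(y)\in K$, equation (1) forces $h(y+v)-h(y)=v$. The exposed points span $X$, so $g$ is periodic with respect to a lattice of full rank. As $g$ is bounded on bounded sets, it is bounded.

Call a function $w\colon X\to X_0$ *admissible* if it is bounded and $\varphi(w(y+v))=\varphi(w(y))$ whenever $y\in X$, $v\in K$, and $(v_0,\varphi)$ is a supporting pair of $K_0$. By (1), the $X_0$-component of $g$ is admissible.

We claim that admissible functions are constant, and use induction on the dimension of the span $V$ of the values of $w$. The case $V=\{0\}$ is clear, so pick $a\in V\setminus\{0\}$. Let $v$ and $\varphi$ be as in the definition, with $\varphi(a)\ne0$. The function $y\mapsto w(y+v)-w(y)$ is admissible and takes values in $V\cap\ker\varphi$. By induction it is constant, and the constant is $0$ because $w$ is bounded. So each such $v$ is a period of $w$. These vectors generate $X$, by Lemma 7 and because their last $m$ coordinates range freely over $[-1,1]^m$. This proves the claim, so the $X_0$-component of $h(x)$ is $x_0$.

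Finally, apply (1) with $\varphi(x)=x_i$ and all $v$ in the facet $\{v\in K:v_i=1\}$. It follows that the $i$th coordinate of $h(x)$ is a function $h_i$ of $x_i$ alone, and that $h_i(t+1)=h_i(t)+1$. For $0\le s\le1$ we have $h_i(t+1)-h_i(t+s)\le1$, that is, $h_i(t+s)\ge h_i(t)$. ∎

### 3.2 Establishing the Reduction

Fix an integer $L\ge2\max_{b\in B}\|b\|+4$. Let $\Lambda=\Lambda_0\times(L+\frac13)\mathbb Z^m$, where $\Lambda_0$ is a lattice of full rank in $X_0$ whose non-zero vectors have norm at least $L$.

**Lemma 9.** *There is a finite set $H\subset X$ with the following property. For every drawing $f\colon H\to X$ of $I(H)$, there are $z\in H\cap\Lambda$ and an affine isometry $S$ of $X$ such that the following holds for all $b\in B$ and $x\in X$. If*
$$\|x-Sf(y)\|\le1\quad\text{for all }y\in H\text{ with }\|y-z-b\|<1,$$
*then $\|x_0-b\|<\varepsilon$ and $|x_i|<\frac12$ for $i=1,\dots,m$.*

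*Proof.* Suppose that every finite set $H\ni0$ has a drawing $f_H$ for which the conclusion fails. Translate it so that $f_H(0)=0$. Take an ultrafilter on these sets that, for each $x\in X$, contains the family of sets containing $x$. Once $H$ contains a fixed path from $0$ to $x$, the point $f_H(x)$ stays in a bounded set. So the maps $f_H$ converge pointwise along the ultrafilter to a limit drawing $f$. Let $T$ and $h$ be given by Lemma 8, and put $\delta=\min(\varepsilon,1)/100$.

Call $p\in X$ *good* if $h_i(p_i+3\delta)-h_i(p_i-3\delta)\le\frac13$ for $i=1,\dots,m$. The function $h_i$ increases by $1$ over a period. Hence one of any three consecutive terms of a progression with difference $L+\frac13$ satisfies the $i$th condition. So there is $R$ such that every translate of $\Lambda$ contains a good point of norm at most $R$.

Let $Y$ be a finite $\delta$-net of the ball $(R+L)K$. Choose $w$ such that $\|T^{-1}f^w(y)-h(y)\|<\delta$ for all $y\in Y$. Choose $z\in\Lambda$ such that $p=z-w$ is good and $\|p\|\le R$. Some set $H$ contains $z$, $w$ and $w+Y$ and satisfies
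$$\|Sf_H(w+y)-h(y)\|<\delta\quad(y\in Y),\qquad\text{where }S(x)=T^{-1}(x-f_H(w)).$$

Let $b$ and $x$ satisfy the hypothesis of the lemma for $f_H$, $z$ and $S$. For any unit vector $v$ there is $y\in Y$ within $\delta$ of $p+b+(1-2\delta)v$. Then $\|(w+y)-z-b\|<1$, so $\|x-h(y)\|<1+\delta$. Taking $v\in X_0$ in the direction from $x_0$ to $p_0+b$ gives
$$\|x_0-p_0-b\|<4\delta .$$
Taking for $v$ the $i$th coordinate vector and its negative gives
$$h_i(p_i-3\delta)-\delta<x_i<h_i(p_i+3\delta)+\delta .$$
This interval has length less than $1$ and does not depend on $b$ or $x$. After composing $S$ with a translation, the conclusion holds for $f_H$, a contradiction. ∎

**Construction 10 ($G^*$).** Take $H$ from Lemma 9. For each $z\in H\cap\Lambda$, fix a point $z^*$ with $\|z^*-z\|<\frac12$ such that, for all $y\in H$ and $b\in B$,

- $\|y-z^*-b\|\ne1$, and
- $\|y-z-b\|<1$ implies $\|y-z^*-b\|<1$.

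A generic point sufficiently near $z$ will do. Let $G^*$ be the disjoint union of $I(H)$ and one copy $G_z$ of $G$ for each $z\in H\cap\Lambda$. In addition, join a vertex $v$ of $G_z$ to $y\in H$ whenever $\|y-z^*-b(v)\|<1$.

*Proof of Theorem 4.* The graph $I(H)$ and the rules for attaching the copies do not depend on $G$. So $G^*$ has the stated size and is computable in polynomial time.

For (a), draw $I(H)$ as $H$, and draw $G_z$ as a $\delta$-anchored drawing of $G$ translated by $z^*$. For small $\delta$ this is a drawing of $G^*$, by the choice of $z^*$ and $L$.

For (b), restrict a drawing of $G^*$ to $H$, take $z$ and $S$ from Lemma 9, and apply $S$ to the whole drawing. Each vertex $v$ of $G_z$ now has its $X_0$-component within $\varepsilon$ of $b(v)$ and its other coordinates in $(-\frac12,\frac12)$. Projection to $X_0$ does not increase any distance, and among these vertices it preserves all distances greater than $1$. This gives the required drawing of $G$. ∎

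## 4 Hardness for Curved Bodies

In this section we work in $X_0$. We fix a Euclidean structure on it, let $\nu$ denote normals of $K_0$, and write $\varphi(x)$ for $\langle\varphi,x\rangle$.

### 4.1 Properties of Curved Patches

Among the curved patches of $K_0$ of diameter less than $1$, choose a patch $U$ for which the span $W$ of $\nu(U)$ has the least dimension $k$. Then $k\ge2$.

Call $u\in U$ *tiltable* if there are a continuous curve $u(t)$ in $U$ with $u(0)=u$ and a vector $\psi\ne0$ such that
$$\nu(u(t))=\nu(u)+t\psi+o(t).$$
The *tilt* $\psi$ lies in $W$ and is orthogonal to $\nu(u)$.

**Lemma 11.** *For any finitely many proper subspaces of $W$, there is a tiltable point of $U$ whose normal lies in none of them.*

*Proof.* If $C$ is a closed set, then every component $V$ of $\{u\in U:\nu(u)\notin C\}$ is a curved patch. For if $\nu$ were constant on $V$, then $V$ would be closed as well as open in $U$, and hence equal to $U$.

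Suppose that $\nu(U)$ is covered by proper subspaces $W_1,\dots,W_l$, with $l$ minimal. Taking $C=W_2\cup\dots\cup W_l$ gives a curved patch whose normals lie in $W_1$. This contradicts the choice of $U$. So there is no such cover. Taking for $C$ the union of the given subspaces, we obtain a curved patch $V\subset U$ whose normals avoid them.

Let $\pi$ be the Euclidean nearest point map onto $K_0$. The set
$$O=\pi^{-1}(V)\setminus K_0=\{u+s\nu(u):u\in V,\ s>0\}$$
is open and connected. On $O$, the map $x\mapsto\nu(\pi(x))=(x-\pi(x))/|x-\pi(x)|$ is locally Lipschitz and not constant. Its restriction to some segment thus has a non-zero derivative at some point. The image of that segment under $\pi$ is the required curve. ∎

**Lemma 12.** *Let $\varphi,\chi_1,\dots,\chi_{k-1}$ be a basis of $W$. Suppose that $\varphi^-,\varphi^+\in W$ are sufficiently close to $\varphi$ and that $\chi_i^\pm\in W$ are sufficiently close to $\pm\chi_i$. Then there are $s\in\{+,-\}^{k-1}$, numbers $\lambda_i\ge0$ and $\mu\in[-\frac12,\frac12]$ with*
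$$(1-\mu)\varphi^--\varphi^+=\sum_i\lambda_i\chi_i^{s_i}.$$

*Proof.* Consider the map from $\mathbb R^k$ to $W$ given by
$$(\mu,t)\mapsto\mu\varphi^-+\sum_i\bigl(\max(t_i,0)\chi_i^++\max(-t_i,0)\chi_i^-\bigr).$$
It fixes $0$, and it differs from the linear isomorphism $(\mu,t)\mapsto\mu\varphi+\sum t_i\chi_i$ by a map with small Lipschitz constant. By the contraction principle it is a bijection whose inverse has bounded Lipschitz constant. Take the preimage of the short vector $\varphi^--\varphi^+$. ∎

### 4.2 Establishing Hardness

A *sign matrix* $\sigma$ has rows $c$, columns $j=1,\dots,n$, and entries $\sigma(c,j)\in\{+,-\}$. An *ordered realization* of $\sigma$ consists of lines $y=a_jx+b_j$ with $a_1>\dots>a_n$ and points $(x_c,y_c)$, such that $y_c-a_jx_c-b_j$ has sign $\sigma(c,j)$.

**Proposition 13.** *There are a finite set $B\subset X_0$, constants $\varepsilon,c_0>0$, and a polynomial-time map from sign matrices $\sigma$ to $B$-graphs $G_\sigma$ with the following properties. The number of vertices of $G_\sigma$ is linear in the number of rows plus the number of columns, and:*

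*(a) if $\sigma$ has an ordered realization, then $G_\sigma$ has a $\delta$-anchored drawing for every $\delta>0$;*

*(b) if $G_\sigma$ has an $\varepsilon$-anchored drawing with clearance $\gamma>0$, then there are points $p_c$ in the unit disk of $\mathbb R^2$ and affine functions $g_j$ with coefficients in $[-1,1]$ such that $\sigma(c,j)g_j(p_c)\ge c_0\gamma$ for all $c,j$.*

We first describe the idea. A hyperplane is represented by two opposite balls, one containing the points on each side. The balls are slightly tilted, so that they overlap in a thin lens. We place a point $z$ outside both balls and several points $y$ inside both. Further balls, the *guards*, divide the space around $z$ into orthants. One orthant contains the data points, and each of the others contains a point $y$. Convexity then keeps the lens away from the data, and a true separating hyperplane exists. We use $n$ such hyperplanes for the lines, and $k-2$ more to cut $W$ down to a plane.

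**Construction 14 (frames).** This construction does not depend on $\sigma$. By Lemma 11, choose tiltable points $u_0,\dots,u_{k-2}$, with normals $\varphi_r$ and tilts $\psi_r$, such that $\psi_0,\varphi_0,\varphi_1,\dots,\varphi_{k-2}$ is a basis of $W$.

For each $r$, choose $\chi_{r,1},\dots,\chi_{r,k-1}\in\pm\nu(U)$ that form a basis of $W$ together with $\varphi_r$, and such that, modulo $\varphi_r$, the tilt $\psi_r$ is a combination of them with strictly positive coefficients. To do so, first complete $\varphi_r,\psi_r$ to a basis by $k-2$ normals. Then use Lemma 11 to find one more normal whose coordinates in that basis are all non-zero, and adjust the signs.

The $\chi_{r,i}$ are coordinates on $W\cap\ker\varphi_r$, and there $\psi_r$ is a positive combination of them. In this subspace we can therefore choose a point $z_r$, and a point $y_{r,s}$ for each $s\in\{+,-\}^{k-1}$ other than $(+,\dots,+)$, such that for all $i$
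$$\chi_{r,i}(z_r)<0,\qquad -2<\psi_r(z_r)<0,\qquad s_i\,\chi_{r,i}(y_{r,s}-z_r)>0,\qquad\psi_r(y_{r,s})<-2 .$$
These conditions are open, so we may also assume that no $\varphi_{r'}$ with $r'\ne r$ vanishes at these points. We call $0$ and all the points $z_r$, $y_{r,s}$ the *base points*.

The *guards* of frame $r$ are the half-spaces
$$\Gamma_{r,i}^\pm=\{x:\pm\chi_{r,i}(x-z_r)>\theta\}.$$
Here $\theta>0$ is chosen so small that $0\in\Gamma^+_{r,i}$ and $y_{r,s}\in\Gamma_{r,i}^{s_i}$, and such that no base point lies on the boundary of any guard. Note that $z_r$ lies in no guard of frame $r$.

**Construction 15 ($G_\sigma$).** There are $n+k-2$ *cuts*. The cuts $j\le n$ belong to frame $0$, and the cut $n+r$ belongs to frame $r$ for $1\le r\le k-2$.

The *point vertices* all have site $0$. They are of two kinds:

- a *data vertex* $(c,\tau)$ for each row $c$ and each $\tau\in\{+,-\}^{k-2}$, with base point $0$;
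- for each cut $j$, say in frame $r$, *auxiliary vertices* $Z_j$ and $Y_{j,s}$, with base points $z_r$ and $y_{r,s}$.

The *region vertices* are also of two kinds:

- one vertex for each guard, with site $-u$, where $u\in\pm U$ is a fixed point at which $\nu(u)$ is the outer normal of the guard;
- for each cut $j$ in frame $r$, a vertex $Q_j^-$ with site $-u_r$ and a vertex $Q_j^+$ with site $u_r$.

The point vertices form a clique. Two region vertices are adjacent exactly when their sites are both in $U$ or both in $-U$. A point vertex is adjacent to a guard exactly when its base point lies in that guard.

The vertex $Z_j$ is adjacent to neither of $Q_j^\pm$, and each $Y_{j,s}$ is adjacent to both. Every other point vertex is adjacent to exactly one of $Q_j^+$ and $Q_j^-$, according to its *side* of the cut $j$:

- the side of $(c,\tau)$ is $\sigma(c,j)$ if $j\le n$, and $\tau_r$ if $j=n+r$;
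- the side of an auxiliary vertex of another cut $l$ in the same frame is the sign of $l-j$;
- the side of an auxiliary vertex of a different frame is the sign of $\varphi_r$ at its base point, where $r$ is the frame of $j$.

*Proof of Proposition 13(a).* We first realize the adjacencies between point vertices and region vertices by points and half-spaces. Afterwards we replace the half-spaces by balls.

Let $e\in W$ satisfy $\psi_0(e)=1$ and $\varphi_r(e)=0$ for all $r$. Choose $0<\eta<|\psi_0(z_0)|$ so small that the segment $[-\eta e,\eta e]$ meets the boundary of no guard. Compress the ordered realization horizontally until all its points and all crossings of its lines have $|x|<\eta$. Put $a_j=b_j=0$ for $j>n$.

For a small $\lambda>0$, place the data vertex $(c,\tau)$ at the point $p\in W$ with
$$\psi_0(p)=x_c,\qquad\varphi_0(p)=\lambda y_c,\qquad\varphi_r(p)=\lambda\tau_r\quad(1\le r\le k-2).$$
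Place an auxiliary vertex of a cut $j$ in frame $r$, with base point $w$, at
$$w+\lambda\bigl(a_j\psi_r(w)+b_j\bigr)\varphi_r .$$
As $\lambda\to0$, these points tend to $x_ce$ and to $w$, respectively. So for small $\lambda$ they lie in the correct guards.

For a cut $j$ in frame $r$, put
$$D_j(p)=\varphi_r(p)/\lambda-a_j\psi_r(p)-b_j .$$
This function vanishes at the auxiliary vertices of $j$. At every other point vertex it has the sign of the prescribed side, and it stays away from $0$ as $\lambda\to0$:

- At a data vertex it equals $y_c-a_jx_c-b_j$ or $\tau_r$.
- At an auxiliary vertex of another cut $l$ in frame $0$, with $j\le n$, it is the height of line $l$ above line $j$ at the abscissa $\psi_0(w)<-\eta$. This abscissa is to the left of all crossings, so the sign is that of $l-j$.
- At an auxiliary vertex of a different frame it tends to infinity with the sign of $\varphi_r(w)$.

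Fix $\kappa>0$ so that $\kappa|\psi_r(p)+2|<\frac12|D_j(p)|$ in all three cases, for all small $\lambda$. Let $u_r(t)$ be the curve witnessing that $u_r$ is tiltable, and define
$$F_j^\pm(p)=\lambda^{-1}\bigl\langle\nu\bigl(u_r(-\lambda(a_j\pm\kappa))\bigr),p\bigr\rangle-b_j\mp2\kappa .$$
Uniformly on bounded sets,
$$F_j^\pm(p)=D_j(p)\mp\kappa\bigl(\psi_r(p)+2\bigr)+o(1)\qquad(\lambda\to0).$$
Represent $Q_j^+$ by $\{F_j^+>0\}$ and $Q_j^-$ by $\{F_j^-<0\}$. For small $\lambda$, each vertex with a prescribed side lies in the correct one of these half-spaces only. Since $\psi_r+2$ is positive at $Z_j$ and negative at $Y_{j,s}$, the former lies in neither half-space and the latter lies in both. No point lies on the boundary of a half-space.

Now fix $\lambda$. Each half-space has the form $\{p:\langle\nu(u),p-o\rangle<0\}$ with $u\in\pm U$. Draw its vertex at $\rho o-u$, and draw a point vertex placed at $p$ at $\rho p$. Because $u$ is smooth,
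$$\|u+\rho(p-o)\|=1+\rho\,\frac{\langle\nu(u),p-o\rangle}{\langle\nu(u),u\rangle}+o(\rho).$$
For small $\rho>0$, all adjacencies between point vertices and region vertices are therefore correct.

Taking first $\lambda$ and then $\rho$ small puts every vertex within $\delta$ of its site. As $U$ has diameter less than $1$, two sites in $U$ (or in $-U$) are at distance less than $1$, while a site in $U$ and a site in $-U$ are at distance more than $1$. So the remaining adjacencies are correct as well. ∎

*Proof of Proposition 13(b).* Identify the vertices with their positions in an $\varepsilon$-anchored drawing with clearance $\gamma$. Suppose that a point vertex $z$ is not adjacent to a region vertex $q$ with site $-u$, and put $w=(z-q)/\|z-q\|$. If $\varepsilon$ is small, then $w\in\pm U$, so $\nu(w)$ lies in $W$ and is as close to $\nu(u)$ as we wish. Every $x$ with $\|x-q\|\le1$ satisfies
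$$\langle\nu(w),z-x\rangle\ge(\|z-q\|-1)\langle\nu(w),w\rangle\ge c_1\gamma,\tag{2}$$
where $c_1>0$ is the Euclidean inradius of $K_0$.

Fix a cut $j$ in frame $r$, and let $z=Z_j$. This vertex is adjacent neither to $Q_j^\pm$ nor to any guard of frame $r$. So (2) yields vectors $\varphi^\pm\in W$ close to $\varphi_r$ and $\chi_i^\pm\in W$ close to $\pm\chi_{r,i}$ such that
$$\begin{aligned}
\varphi^-(x-z)&\le-c_1\gamma&&\text{for all neighbours }x\text{ of }Q_j^-,\\
\varphi^+(x-z)&\ge c_1\gamma&&\text{for all neighbours }x\text{ of }Q_j^+,\\
\chi_i^\pm(x-z)&>0&&\text{for all neighbours }x\text{ of }\Gamma_{r,i}^\pm .
\end{aligned}$$
Choose $\varepsilon$ so small that Lemma 12 applies in every frame. It gives
$$(1-\mu)\varphi^--\varphi^+=\sum_i\lambda_i\chi_i^{s_i}.$$

Suppose that $s\ne(+,\dots,+)$, and evaluate both sides at $Y_{j,s}-z$. The left side is negative and the right side is non-negative, which is impossible. So $s=(+,\dots,+)$.

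Every data vertex $x$ is adjacent to all the guards $\Gamma^+_{r,i}$, and hence satisfies
$$(1-\mu)\varphi^-(x-z)\ge\varphi^+(x-z).$$
Put $g_j(x)=\varphi^-(x-z)$ and $c_0=\frac23c_1$. Then $g_j\le-c_0\gamma$ at the data vertices on side $-$ of the cut, and $g_j\ge c_0\gamma$ at those on side $+$.

The linear part of each $g_j$ lies in $W$, so we may project the data vertices orthogonally onto $W$. The linear parts of $g_{n+1},\dots,g_{n+k-2}$ are close to $\varphi_1,\dots,\varphi_{k-2}$ and are thus independent. The common zero set of these functions in $W$ is therefore a plane $\Pi$.

For each row $c$, the points $(c,\tau)$ occupy all $2^{k-2}$ open orthants defined by these functions. Hence their convex hull contains a point $p_c\in\Pi$. By convexity, $\sigma(c,j)g_j(p_c)\ge c_0\gamma$ for all $j\le n$. All point vertices are close to $0$ and the linear parts of the $g_j$ are unit vectors. So Euclidean coordinates on $\Pi$ centred at one of the points $p_c$ give the stated normalization. ∎

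*Proof of Theorem 2.* Apply Theorem 4 with $B$ and $\varepsilon$ from Proposition 13.

By results of Mnëv [13] and Shor [17] (see also [11]), it is $\exists\mathbb R$-hard to decide whether a simple arrangement of $n$ pseudolines, given as a wiring diagram, is stretchable. Number the pseudolines from bottom to top at the far left. Let $\sigma$ have one row for each cell, recording which pseudolines the cell is above.

If the arrangement is stretchable, then $\sigma$ has an ordered realization, so $G_\sigma^*\in I(A)$. Conversely, suppose that $G_\sigma^*\in I(A)$. Then we obtain $n$ oriented lines among whose cells all $1+n+\binom n2$ rows of $\sigma$ occur as sign vectors. Since $n$ lines have at most this many cells, they form a simple arrangement with exactly the prescribed cells. So the pseudoline arrangement is stretchable. This proves $\exists\mathbb R$-hardness.

For the bound on the clearance we use a theorem of McDiarmid and Müller [12, Section 3]. For every $l$, there are $O(l)$ oriented lines and $O(l)$ points off these lines with the following property. In any oriented line arrangement in which the sign vectors of these points all occur, two non-zero distances between intersection points have ratio at least $2^{2^{\Omega(l)}}$.

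After we perturb, reorient and renumber the lines, the sign vectors form a matrix $\sigma$ with an ordered realization. So $G_\sigma^*$ belongs to $I(A)$ and has $O(l)$ vertices. Suppose that it has a drawing with clearance $\gamma$. By Proposition 13(b), we can round the coefficients of the functions $g_j$ to multiples of $1/M$, for an integer $M=O(1/\gamma)$, keeping all signs and keeping the linear parts non-zero.

The intersection points of the resulting lines have rational coordinates with numerators and denominators $O(M^2)$. Their non-zero distances thus lie between $\Omega(M^{-4})$ and $O(M^2)$. Hence $M\ge2^{2^{\Omega(l)}}$, and $\gamma\le2^{-2^{\Omega(l)}}$. ∎

## 5 Hardness for Polytopes

We first isolate a problem in the plane, and then show that every polytope other than a parallelotope can simulate it.

### 5.1 A Planar Problem

A *pattern* is a list of points and a list of regions, together with a specification of which points lie in which regions. Each region has one of five types:
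$$\{x\le a\},\quad\{y\le b\},\quad\{x-y\le c\},\quad\{x\le a,\ y\le b\},\quad\{x\ge a,\ y\ge b\}.$$
We call the first two types *walls*, the third *diagonals*, and the last two *quadrants*. A *realization* is a choice of coordinates for the points and of parameters for the regions that gives the specified memberships.

**Lemma 16.** *It is NP-hard to decide whether a pattern has a realization.*

*Proof.* It is NP-hard to decide whether there are reals $\ell_t$ satisfying given constraints of the form "$\ell_b$ is strictly between $\ell_a$ and $\ell_c$" [15]. Such a constraint is equivalent to the conjunction of $(\ell_a<\ell_b\text{ or }\ell_c<\ell_b)$ and $(\ell_b<\ell_a\text{ or }\ell_b<\ell_c)$. So it suffices to encode a list of clauses
$$\ell_s<\ell_t\quad\text{or}\quad\ell_{s'}<\ell_{t'} .$$
We give every point and region a nominal position. Memberships are read off from these positions, except when a point lies on the boundary of a region. In that case we specify its side.

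**Lanes.** A *vertical lane* at position $P$ is bounded by $x=P$ and $x=P+1$, and a *horizontal lane* is defined likewise. The $j$th lane is placed at $\pm10^j$.

Each clause has one vertical and one horizontal lane. These come first and have positive positions. Each variable $t$ then has four lanes, each bounded by two walls:

- vertical lanes $R_t$ and $L_t$, at a positive and a negative position;
- horizontal lanes $T_t$ and $B_t$, at a positive and a negative position.

In a realization, the *width* of a lane is the difference between the parameters of its two boundaries. We use the same symbol for a lane and its width.

**Clauses.** Suppose that the vertical and horizontal lanes of a clause are at $P$ and $Q$. Their boundaries $x=P$ and $y=Q$ are walls. Their other boundaries are formed by the three quadrants
$$D=\{x\le P+1,\ y\le Q+1\},\quad E=\{x\ge P+1,\ y\ge Q-1\},\quad E'=\{x\ge P-1,\ y\ge Q+1\}.$$
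The vertical lane thus has an upper width $w_{\rm up}$, measured to $E$, and a lower width $w_{\rm down}$, measured to $D$. The horizontal lane has widths $w_{\rm right}$, measured to $E'$, and $w_{\rm left}$, measured to $D$.

Add a point $p$ at $(P+1,Q+1)$ and declare it to be outside all three quadrants. Also add two points at $(P+2,Q-\frac12)$ and $(P-\frac12,Q+2)$.

In any realization, the first of these two points lies in $E$ and is separated from $p$ by the horizontal wall. So $p$ is above the bottom side of $E$, and must therefore be to the left of $E$. Similarly, $p$ is below $E'$. As $p\notin D$, we obtain
$$w_{\rm down}<w_{\rm up}\quad\text{or}\quad w_{\rm left}<w_{\rm right}.\tag{3}$$

**Comparisons.** To compare a vertical lane at $P$ with a horizontal lane at $Q$, add the diagonal with $c=P-Q$ and two points at $(P,Q)$ and $(P+1,Q+1)$. Different pairs of lanes give different diagonals, so each of these points lies on exactly three boundaries.

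To make the vertical lane the wider one, put the first point to the right of its vertical boundary, below its horizontal boundary, and inside the diagonal. Put the second point on the opposite side in all three respects. If the boundaries have parameters $a_0,a_1$ and $b_0,b_1$ in a realization, then
$$a_0-b_0\le c<a_1-b_1,$$
so $a_1-a_0>b_1-b_0$. Reversing all six choices makes the horizontal lane the wider one.

For all variables and clauses we impose in this way
$$T_t<R_t<B_t<L_t,\qquad w_{\rm up}<T_t,\quad B_s<w_{\rm down},\quad w_{\rm right}<R_{t'},\quad L_{s'}<w_{\rm left}.\tag{4}$$
In each of the last four comparisons, the point on the side of a quadrant is put inside that quadrant. So the inequality used above does follow from its membership.

**Correctness.** Given a realization, (3) and (4) show that the numbers $\ell_t=R_t$ satisfy all clauses.

Conversely, take a solution in integers $\ell_t$ and a small $\eta>0$. Keep the boundaries $x=P$ and $y=Q$ of all lanes in place. Give $T_t,R_t,B_t,L_t$ the widths $1+\eta(\ell_t+i/10)$ with $i=-1,0,1,2$. For each clause put
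$$w_{\rm up}=1+\eta(\ell_t-0.2),\qquad w_{\rm down}=1+\eta(\ell_s+0.3),$$
and define $w_{\rm right}$ and $w_{\rm left}$ in the same way from $t'$ and $s'$. Then (3) and (4) hold.

By (4), the diagonal and the two points of each comparison can be placed within $O(\eta)$ of their nominal positions. By (3), the same holds for the point $p$ of each clause. For small $\eta$ all other memberships are unchanged. ∎

### 5.2 Simulating Patterns

In the next two lemmas $K_0$ is a polytope of dimension $e\ge2$ that is not a prism. By the *normal* of a facet we now mean the functional that equals $1$ on it. The facet normals are the vertices of the polar polytope $K_0^\circ$.

**Lemma 17.** *There are non-zero multiples $\alpha,\beta,\zeta_1,\dots,\zeta_l$ of facet normals, pairwise non-parallel, and a two-dimensional subspace $\Pi$ such that:*

1. *$\alpha$ and $\beta$ are positive multiples of the normals of two facets that share a ridge $R$;*
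2. *$\alpha-\beta=\zeta_1+\dots+\zeta_l$;*
3. *on $\Pi$, the pair $(\alpha,\beta)$ is a coordinate system, and $\zeta_i=(\alpha-\beta)/l$ for all $i$.*

*Proof.* Choose a basis $\xi_1,\dots,\xi_e$ of vertices of $K_0^\circ$. Since $K_0$ is not a parallelotope, there is a vertex other than the $\pm\xi_i$. We may assume that its $\xi_e$-coordinate is positive. Let $v$ satisfy $\xi_e(v)=1$ and $\xi_i(v)=0$ for $i<e$.

At least two vertices of $K_0^\circ$ are positive at $v$. The vertices of a polytope in an open half-space induce a connected subgraph of its edge graph. So two such vertices are joined by an edge, and they correspond to facets of $K_0$ that share a ridge. Scale them to $\alpha,\beta$ with $\alpha(v)=\beta(v)=1$.

Then $\alpha-\beta$ is a non-zero combination of $\xi_1,\dots,\xi_{e-1}$. Let $\zeta_1,\dots,\zeta_l$ be its non-zero terms. Choose $v'$ with $\zeta_i(v')=1/l$ for all $i$, and let $\Pi$ be the span of $v$ and $v'$. ∎

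**Lemma 18.** *One can choose $w$ in the relative interior of $R$, and a point in the relative interior of each of the facets with outer normal directions $\alpha,\beta,\zeta_1,\dots,\zeta_l$, so that no two of these points and $-w$ are at distance $1$.*

*Proof.* Let $F$ be a facet with normal $\xi$, and let $b$ be a unit vector with $\xi(b)\ne0$. The closed set $\{u\in F:\|u-b\|=1\}$ has empty interior in $F$. Otherwise a relatively open piece of $F-b$ would lie in $\partial K_0$, hence in $F$ or $-F$, which forces $\xi(b)\in\{0,2\}$. Generic choices made one after another therefore work, unless the normal $\xi$ of one of our facets $F$ vanishes on $R$.

Since $R$ spans a hyperplane, this happens for at most one of the facets, and we treat that facet immediately after choosing $w$. It contains no segment $[x-w,x+w]$. For otherwise $w$ would be the midpoint of the two points $w+x$ and $w-x$ of $K_0$. Then $w+x$ would lie in the face $R$, although $\xi(w+x)=1$.

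Now take a chord of $F$ parallel to $w$ through a relative interior point, and let $u$ be its midpoint. The points $u\pm w$ lie in the hyperplane of $F$ but not in $F$, so $\|u\pm w\|>1$. The same holds for all nearby $u$, and we choose a generic such point. ∎

*Proof of Theorem 3.* Suppose first that $K$ is a parallelotope, so that $I(A)$ is the class of graphs of cubicity at most $d$. For $d=2$, NP-hardness is due to Breu [7]. Yannakakis [18] showed that it is NP-hard to decide whether the edges of a bipartite graph can be covered by three chain subgraphs. The least number of chain subgraphs needed is the cubicity of the complement, and adding a disjoint edge raises it by one. This covers all $d\ge3$.

Otherwise $X_0\ne\{0\}$, and Lemmas 17 and 18 apply. Given a pattern, form a graph $G$ with the following vertices:

- for each point, a vertex with site $0$;
- for each wall, a vertex with site $-u$, where $u$ is the chosen point of the facet of $\alpha$ (for $x\le a$) or of $\beta$ (for $y\le b$);
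- for each diagonal, $l$ vertices with sites $-u$, where $u$ runs through the chosen points of the facets of $\zeta_1,\dots,\zeta_l$;
- for each quadrant, a vertex with site $-w$ (for $x\le a$, $y\le b$) or $w$ (for $x\ge a$, $y\ge b$).

Join the vertex of a point to all vertices of a region exactly when the pattern puts the point in the region. Join any other two vertices exactly when their sites are at distance less than $1$.

Choose $\varepsilon>0$ so small that $K_0$ agrees with its tangent cone within distance $2\varepsilon$ of $\pm w$ and of each chosen facet point. Consider an $\varepsilon$-anchored drawing of $G$, and give a point vertex at $p$ the coordinates $(x,y)=(\alpha(p),\beta(p))$. Adjacency to a wall vertex or a quadrant vertex is then exactly membership in a region of the corresponding type. Adjacency to the $i$th vertex of a diagonal means $\zeta_i(p)\le c_i$ for some constant $c_i$. Each point satisfies either all or none of these $l$ inequalities, so it satisfies them exactly when $x-y\le\sum c_i$. We have obtained a realization of the pattern.

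Conversely, place a realization in $\Pi$, using the coordinates $(\alpha,\beta)$, and scale it by a small factor. Draw each point vertex at its point. Draw each vertex of a region at its site plus $o$, where $o\in\Pi$ is the apex of the quadrant or a boundary point of the half-plane. By Lemma 17 the adjacencies between points and regions are correct, and by Lemma 18 so are the others. This gives $\delta$-anchored drawings for all $\delta>0$.

By Theorem 4, the pattern has a realization if and only if $G^*\in I(A)$. Lemma 16 completes the proof. ∎

*Proof of Theorem 1.* Part 1 follows from Proposition 5 and Theorem 3. A semialgebraic body that is not a polytope is curved, so part 2 follows from Proposition 5 and Theorem 2. ∎

## References

[1] A. Aamand, M. Abrahamsen, J. B. T. Knudsen, P. M. R. Rasmussen. Classifying convex bodies by their contact and intersection graphs. *SoCG 2021*, 3:1–3:16. arXiv:1902.01732.

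[2] M. Abrahamsen, B. Walczak. Distinguishing classes of intersection graphs of homothets or similarities of two convex disks. *SoCG 2023*. arXiv:2108.04588.

[3] P. Balister, B. Bollobás, K. Gunderson, I. Leader, M. Walters. Random geometric graphs and isometries of normed spaces. *Trans. Amer. Math. Soc.* 370 (2018).

[4] S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.

[5] D. Bertschinger, N. El Maalouly, L. Kleist, T. Miltzow, S. Weber. The complexity of recognizing geometric hypergraphs. *Innovations in Graph Theory* 2 (2025), 157–190.

[6] N. Bieker, T. Bläsius, E. Dohse, P. Jungeblut. Recognizing unit disk graphs in hyperbolic geometry is ∃ℝ-complete. arXiv:2301.05550.

[7] H. Breu. *Algorithmic Aspects of Constrained Unit Disk Graphs*. PhD thesis, University of British Columbia, 1996.

[8] H. Breu, D. G. Kirkpatrick. Unit disk graph recognition is NP-hard. *Comput. Geom.* 9 (1998), 3–24.

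[9] R. J. Kang, T. Müller. Sphere and dot product representations of graphs. *Discrete Comput. Geom.* 47 (2012).

[10] E. J. van Leeuwen, J. van Leeuwen. Convex polygon intersection graphs. *Graph Drawing 2010*.

[11] J. Matoušek. Intersection graphs of segments and ∃ℝ. arXiv:1406.2636.

[12] C. McDiarmid, T. Müller. Integer realizations of disk and segment graphs. *J. Combin. Theory Ser. B* 103 (2013). arXiv:1111.2931.

[13] N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. *Topology and Geometry: Rohlin Seminar*, Lecture Notes in Math. 1346, 1988.

[14] T. Müller, E. J. van Leeuwen, J. van Leeuwen. Integer representations of convex polygon intersection graphs. *SIAM J. Discrete Math.* 27 (2013), 205–231.

[15] J. Opatrny. Total ordering problem. *SIAM J. Comput.* 8 (1979).

[16] M. Schaefer, J. Cardinal, T. Miltzow. The existential theory of the reals as a complexity class: a compendium. arXiv:2407.18006.

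[17] P. W. Shor. Stretchability of pseudolines is NP-hard. *Applied Geometry and Discrete Mathematics*, DIMACS Series 4, 1991.

[18] M. Yannakakis. The complexity of the partial order dimension problem. *SIAM J. Algebraic Discrete Methods* 3 (1982).
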